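\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\near}{near}

\title{Triangles and Girth in Disk Graphs and Transmission Graphs\\
via Well-Separated Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set $S$ of $n$ \emph{sites} in the plane, each of them the
center of a disk. The \emph{disk graph} $D(S)$ joins two sites when their
disks meet. The \emph{transmission graph} $T(S)$ has a directed edge from
each site to every other site in its disk. Edges are weighted by their
Euclidean length.

Kaplan, Klost, Mulzer, Roditty, Seiferth, and Sharir showed that a shortest
triangle in $D(S)$, the weighted girth of $D(S)$, and a shortest directed
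triangle in $T(S)$ can each be computed in $O(n\log n)$ expected time. We
give short proofs of all three results. A single well-separated pair
decomposition takes the place of their range searching structures, plane
sweeps, grids, and randomized optimization. The new algorithms are
deterministic, which answers one of their questions, and they need no
general position assumption.
\end{abstract}

\section{Introduction}

How quickly can one find a shortest triangle in a graph, or its
\emph{girth}, the length of a shortest cycle? In general graphs, no
near-linear algorithm is known even for deciding whether a triangle exists.
Planar graphs are much easier: triangle detection takes linear
time~\cite{IR78,PY81}, and the weighted girth takes $O(n\log\log n)$
time~\cite{LS11}.

We study two geometric classes of graphs that may be dense. Let
$S\subset\R^2$ be a set of $n$ \emph{sites}. Every site $s$ comes with a
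radius $r_s>0$, and $D_s$ is the closed disk of radius $r_s$ around $s$.
Write $|st|$ for the Euclidean distance. Distinct sites $s,t$ are adjacent
in the \emph{disk graph} $D(S)$ if $|st|\le r_s+r_t$, and the
\emph{transmission graph} $T(S)$ has the edge $s\to t$ if $|st|\le r_s$.
In both graphs, this edge has length $|st|$. A triangle in $T(S)$ always
means a directed cycle on three sites.

Kaplan et al.~\cite{KKMRSS19} proved that $O(n\log n)$ expected time
suffices to compute (a)~a shortest triangle in $D(S)$, (b)~the weighted
girth of $D(S)$, and (c)~a shortest triangle in $T(S)$. For (a) and (c),
they design decision procedures on grids and apply Chan's randomized
optimization technique~\cite{Chan99}. The procedure for (a) rests on plane
sweeps. The one for (c) rests on two batched range searching problems. These
are solved with a tree of linearized compressed quadtrees and a tree of
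three-dimensional polytopes, using linear-time algorithms for intersecting
polytopes~\cite{Chazelle92} and for convex hulls of subsets of their
vertices~\cite{CM11}. The authors ask whether (a) has a deterministic
$O(n\log n)$ solution. Later, Chan~\cite{Chan23} showed how to detect any
fixed subgraph in an intersection graph of fat objects in $O(n\log n)$ time,
and Klost and Mulzer~\cite{KM24} gave a linear-time triangle detection
algorithm for transmission graphs whose edges are listed explicitly. Neither
result addresses the weighted problems.

We solve (a), (b), and (c) deterministically in $O(n\log n)$ worst-case time
(Theorems~\ref{thm:disk}, \ref{thm:girth}, and~\ref{thm:trans}). For (a) and
(c), we write down $O(n)$ triples of sites that include a shortest triangle,
and we test them all. The triples come from a well-separated pair
decomposition, a textbook structure that depends on the centers alone. We
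remember the two largest disks in each of its clusters. Other disks can be
discarded at the right moments because they would otherwise witness a
triangle shorter than the shortest one. The optimum thus enters only the
analysis, and no decision procedure is needed. For (c), the key observation
is that two sides of every directed triangle are short compared to the radii
at \emph{both} of their endpoints. The third side never has to be searched
for, and this removes the range searching. For (b), we also use the planar
girth algorithm of~\cite{LS11}, as Kaplan et al.\ do. No result
of~\cite{KKMRSS19} is assumed.

Several ingredients have earlier sources. Representing a cluster by its
largest disk appears in the spanner construction of~\cite{KMRS18}. Passing
short candidate lists down a tree follows the nearest neighbor algorithm of
Callahan and Kosaraju~\cite{CK95}, and Chan~\cite{Chan23} exploits that few
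large objects meet a quadtree cell. Area bounds for disks that cover no
point often are standard~\cite{MTTV97}, as is listing triangles from an
orientation of bounded outdegree~\cite{CE91}. The distinction between small
and large sites, and the plan of computing the girth by a planar algorithm
for the former and Dijkstra's algorithm for the latter, are due to Kaplan et
al.~\cite{KKMRSS19}. Further credits accompany the lemmas.

We work on a real RAM with square roots. In contrast to~\cite{KKMRSS19}, we
apply neither the floor function nor bit operations to the coordinates, and
we do not assume general position. Ties are broken arbitrarily.

\section{Well-Separated Pairs}
\label{sec:wspd}

In a tree whose leaves are the sites, we identify each node with the set $A$
of sites below it. Let $d_A$ be the length of the diagonal of the
axis-parallel bounding box of $A$. Any two sites of $A$ are within distance
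$d_A$, and $d_A$ does not increase as we go down the tree. We use the
well-separated pair decomposition with separation constant $8$, in the
following form; see also~\cite[Chapter~3]{HP11}.

\begin{theorem}[Callahan and Kosaraju~\cite{CK95}]
\label{thm:wspd}
In $O(n\log n)$ worst-case time, one can compute a rooted binary tree with
$2n-1$ nodes whose leaves are the sites, and a list of $O(n)$ pairs
$\{A,B\}$ of disjoint nodes, with the following property. For any two
distinct sites $p,q$, exactly one listed pair has $p\in A$ and $q\in B$, and
this pair satisfies $d_A,d_B\le |pq|/4$.
\end{theorem}

The \emph{leaders} of an inner node are its two sites of largest radius. The
only leader of a leaf is its site. One bottom-up pass finds all leaders and
all values $d_A$ in $O(n)$ time.

Throughout, $W$ denotes the length of a shortest triangle in the graph under
discussion, $D(S)$ or $T(S)$, with $W=\infty$ if there is no triangle. By
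the triangle inequality, every edge on a cycle of length at most $W$ has
length at most $W/2$.

\begin{lemma}
\label{lem:leader}
Let $A$ be a node with $3d_A<W$. Every site $p\in A$ with $r_p\ge d_A$ is a
leader of $A$.
\end{lemma}

\begin{proof}
Otherwise, $p$ and the two leaders are three sites with radii at least $d_A$
and pairwise distances at most $d_A$. In both $D(S)$ and $T(S)$, they form a
triangle of length at most $3d_A<W$.
\end{proof}

\section{Finding a Shortest Triangle in a Disk Graph}
\label{sec:disk}

We show that each site has only $O(1)$ larger neighbors within distance
$W/2$, and that all of them can be collected without knowing $W$.

\subsection{A Packing Bound}

Call a site $s$ \emph{small} if $r_s<W/7$, and \emph{large} otherwise. For
$W=\infty$, all sites are small. A site $u$ is \emph{heavy} for a disk $E$
if $D_u$ meets $E$ and $r_u$ is at least the radius of $E$. Set $K=146$.

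\begin{lemma}
\label{lem:packing}
\begin{enumerate}
\item[(i)] The small sites induce no triangle in $D(S)$.
\item[(ii)] At most $128$ large sites lie within distance $W$ of any point
$a$.
\item[(iii)] If $E$ is a disk with center $a$ and radius $\rho>0$, at most
$K$ sites within distance $W$ of $a$ are heavy for $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a triangle would have sides shorter than $2W/7$, so it would be
shorter than $W$.

(ii) We may assume $W<\infty$. Shrink the disk of each of these sites about
its center to radius $W/7$. No point lies in three of the shrunken disks,
since their centers would form a triangle of length at most $6W/7$. All of
them lie in the disk of radius $8W/7$ around $a$. Comparing areas, there are
at most $2\cdot 8^2=128$.

(iii) For each small site $u$ that is heavy for $E$, shrink $D_u$ towards a
point of $D_u\cap E$ until it has radius $\rho$. The shrunken disk stays
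inside $D_u$ and meets $E$, so it lies in the disk of radius $3\rho$ around
$a$. By (i), no point lies in three of these disks, so there are at most
$2\cdot 3^2=18$. Adding the large sites from (ii) gives $K$.
\end{proof}

Let $X$ be a list of sites and $E$ a disk of positive radius with center
$a$. Among the sites of $X$ that are heavy for $E$, let $\near(X,E)$ consist
of the $K$ nearest to $a$, or of all of them if there are fewer. One scan,
which ignores repeated entries, computes this set in $O(1+|X|)$ time. By
Lemma~\ref{lem:packing}(iii),
\begin{equation}
\label{eq:keep}
\text{if $u\in X$ is heavy for $E$ and $|au|\le W$, then
$u\in\near(X,E)$.}
\end{equation}
Indeed, $u$ and the $K$ selected sites would otherwise be $K+1$ heavy sites
within distance $W$ of $a$.

\subsection{Collecting the Short Edges}

For an inner node $A$, let $E_A$ be the disk of radius $2d_A>0$ centered at
an arbitrary site of $A$. The algorithm has two steps.
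\begin{enumerate}
\item Visit the nodes from the root downwards. The \emph{candidate list}
$C_A$ of a node $A$ consists of the leaders of all nodes $B$ that are paired
with $A$, together with the sites that $A$ received from its parent. If $A$
is an inner node, it sends $\near(C_A,E_A)$ to both children.
\item For each site $s$, let $X_s$ be the concatenation of the lists $C_A$
over all nodes $A$ of which $s$ is a leader. Output $N_s=\near(X_s,D_s)$.
\end{enumerate}

\begin{lemma}
\label{lem:edges}
The algorithm takes $O(n\log n)$ time, and each $N_s$ consists of at most
$K$ neighbors of $s$ in $D(S)$. If $su$ is an edge of $D(S)$ with
$r_s\le r_u$ and $|su|\le W/2$, then $u\in N_s$.
\end{lemma}

\begin{proof}
Each pair contributes at most four entries to the candidate lists, and each
node receives at most $K$ entries from its parent. Each list $C_A$ is copied
at most twice in Step~2. Hence both steps take $O(n)$ time once
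Theorem~\ref{thm:wspd} has been applied. By induction, $C_A$ is disjoint
from $A$, so $s\notin N_s$. The sites of $N_s$ are heavy for $D_s$ and thus
adjacent to $s$.

Now let $su$ be as in the statement, and take the pair $\{A_0,B\}$ with
$s\in A_0$ and $u\in B$. Since $|su|\le r_s+r_u\le 2r_u$, every node $A$ on
the path from $A_0$ down to the leaf $s$ satisfies
\[
d_A\le |su|/4\le\min\{r_u/2,\;W/8\},
\]
and the same bound holds for $d_B$. By Lemma~\ref{lem:leader}, $u$ is a
leader of $B$, so $u\in C_{A_0}$.

Suppose that $u\in C_A$ for a node $A$ on the path, and that $s$ is not a
leader of $A$. Then $A$ is an inner node, and Lemma~\ref{lem:leader} gives
$r_s<d_A$. Therefore $D_s\subseteq E_A$, and $D_u$ meets $E_A$. As
$r_u\ge 2d_A$, the site $u$ is heavy for $E_A$. Its distance from the center
of $E_A$ is at most $d_A+|su|\le W$. By~\eqref{eq:keep}, $u$ is sent to the
next node on the path.

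Since $s$ is the leader of its leaf, $u$ eventually reaches a node of which
$s$ is a leader, so $u\in X_s$. Finally, $u$ is heavy for $D_s$ and
$|su|\le W$, so~\eqref{eq:keep} gives $u\in N_s$.
\end{proof}

\begin{theorem}
\label{thm:disk}
A deterministic algorithm finds a shortest triangle in $D(S)$, or reports
that there is none, in $O(n\log n)$ worst-case time.
\end{theorem}

\begin{proof}
For each site $s$ and all distinct $t,u\in N_s$, test whether $tu$ is an
edge, and return the shortest triangle $stu$ found. These are at most $K^2n$
tests. If $s$ has the smallest radius in a shortest triangle, then both
other vertices lie in $N_s$ by Lemma~\ref{lem:edges}, so this triangle is
tested.
\end{proof}

\section{Computing the Weighted Girth of a Disk Graph}
\label{sec:girth}

Lemma~\ref{lem:edges} already yields a sparse graph that contains every
shortest cycle. To search it, we need two known facts, which we prove for
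completeness. The first appears in~\cite{EGLP16,KKMRSS19}; we use a folklore
argument.

\begin{lemma}
\label{lem:planar}
A triangle-free disk graph is planar.
\end{lemma}

\begin{proof}
Suppose that two edges $st$ and $uv$ with four distinct endpoints meet when
drawn as segments. The triangle inequality through a common point gives
\[
|su|+|tv|\le |st|+|uv|\le (r_s+r_u)+(r_t+r_v),
\]
so $su$ or $tv$ is an edge. Symmetrically, $sv$ or $tu$ is an edge. In each
of the four cases, these two edges form a triangle with $st$ or with $uv$, a
contradiction. Thus, vertex-disjoint edges are drawn as disjoint segments.
This remains true if we move the vertices of the drawing slightly so that no
three are collinear, and then the drawing is plane.
\end{proof}

The second fact is the classical non-tree edge argument, as used by Itai and
Rodeh~\cite{IR78}. The cycle that it finds need not contain the start
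vertex, which is harmless here.

\begin{lemma}
\label{lem:cycle}
Let $G$ be a simple undirected graph with positive edge lengths, and let $C$
be a cycle through a vertex $v$, of length $\ell\le L$. Let $\delta(x)$ be
the distance from $v$ to $x$ in $G$, let $G_v$ be the subgraph induced by
$\{x:\delta(x)\le L/2\}$, and fix a shortest path tree of $G_v$ rooted at
$v$. Then $G_v$ has a non-tree edge, and any non-tree edge $xy$ that
minimizes $\delta(x)+|xy|+\delta(y)$ closes a cycle of length at most $\ell$
in the tree.
\end{lemma}

\begin{proof}
The cycle $C$ lies in $G_v$, and it has an edge $x'y'$ outside the tree. The
rest of $C$ splits at $v$ into a path to $x'$ and a path to $y'$, so
$\delta(x')+|x'y'|+\delta(y')\le\ell$. The cycle closed by $xy$ has length
at most $\delta(x)+|xy|+\delta(y)$, which is no larger.
\end{proof}

We also use the algorithm of {\L}\k{a}cki and Sankowski~\cite{LS11}. It
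computes the weighted girth of an undirected planar graph with $n$ vertices
and nonnegative edge lengths deterministically in $O(n\log\log n)$ time. A
planar embedding for it can be found in linear time~\cite{HT74}.

\begin{theorem}
\label{thm:girth}
A deterministic algorithm computes the weighted girth of $D(S)$ in
$O(n\log n)$ worst-case time.
\end{theorem}

\begin{proof}
Compute $W$ by Theorem~\ref{thm:disk}; this tells us which sites are large.
Let $G$ be the subgraph of $D(S)$ formed by the at most $Kn$ edges $su$ with
$u\in N_s$. A shortest cycle $C$ of $D(S)$, if there is one, has length at
most $W$. Its edges have length at most $W/2$, so $C$ lies in $G$ by
Lemma~\ref{lem:edges}.

The subgraph of $G$ induced by the small sites is planar, by
Lemmas~\ref{lem:packing}(i) and~\ref{lem:planar}, and we compute its girth
with~\cite{LS11}. Next, from each large site $v$, we run Dijkstra's
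algorithm in $G$ until the distances exceed $W/2$. If the resulting graph
$G_v$ has a non-tree edge, we take the cycle described in
Lemma~\ref{lem:cycle}, with $L=W$. We return the smallest length found, or
$\infty$ if no cycle was found. This is correct: the first step accounts for
$C$ if all its sites are small, and the second step does so otherwise.

With a binary heap, and resetting only the labels that were touched, the run
from $v$ takes $O\bigl(\sum_{x\in G_v}(1+\deg_G x)\log n\bigr)$ time. A site
$x\in G_v$ has $|xv|\le W/2$, so by Lemma~\ref{lem:packing}(ii), it belongs
to $G_v$ for at most $128$ large sites $v$. Since $G$ has $O(n)$ edges, all
runs together take $O(n\log n)$ time.
\end{proof}

The unweighted girth follows within the same bound. It is $3$ if $W<\infty$.
Otherwise, $G=D(S)$ is planar, and we apply~\cite{LS11} with unit lengths.

\section{Finding a Shortest Triangle in a Transmission Graph}
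\label{sec:trans}

From now on, $W$ refers to $T(S)$. Let $H$ be the undirected graph on $S$
that joins every leader of $A$ to every leader of $B$, for each listed pair
$\{A,B\}$. It has $O(n)$ edges, which need not be edges of $T(S)$. Call two
distinct sites $s,t$ \emph{mutual} if $|st|\le\min\{r_s,r_t\}$, that is, if
both $s\to t$ and $t\to s$ are edges.

\begin{lemma}
\label{lem:twosides}
Let $s\to t\to u\to s$ be a shortest triangle in $T(S)$, labeled so that
$st$ is a shortest side. Then $s$ and $t$ are mutual, and both $ts$ and $tu$
are edges of $H$.
\end{lemma}

\begin{proof}
We have $|st|\le r_s$ and $|st|\le|tu|\le r_t$, so $s$ and $t$ are mutual.
Moreover,
\[
|tu|\le r_t\qquad\text{and}\qquad |tu|\le|ts|+|su|\le 2|su|\le 2r_u.
\]
Hence, for both $q\in\{s,u\}$, we have $|tq|\le2\min\{r_t,r_q\}$ and
$|tq|\le W/2$. The pair $\{A,B\}$ with $t\in A$ and $q\in B$ therefore
satisfies $d_A,d_B\le|tq|/4\le\min\{r_t,r_q,W/8\}$. By
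Lemma~\ref{lem:leader}, $t$ is a leader of $A$ and $q$ is a leader of $B$.
\end{proof}

The degree of $t$ in $H$ may be large, but there are only six choices for
$s$. This follows from a weighted version of a lemma of
Klost~\cite{Klost21}; see~\cite[Lemma~4.1]{KM24}, and compare the angle
argument in~\cite[Section~6]{KKMRSS19}.

\begin{lemma}
\label{lem:six}
For every site $t$, at most six sites within distance $W/3$ of $t$ are
mutual with $t$.
\end{lemma}

\begin{proof}
Among seven such sites, there are two, say $a$ and $b$ with $|ta|\le|tb|$,
that span an angle less than $\pi/3$ at $t$. By the law of cosines,
\[
|ab|^2<|ta|^2+|tb|^2-|ta|\cdot|tb|\le|tb|^2 .
\]
Thus $|ab|<|tb|\le r_b$, and $t\to b\to a\to t$ is a triangle of length less
than $3|tb|\le W$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:trans}
A deterministic algorithm finds a shortest triangle in $T(S)$, or reports
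that there is none, in $O(n\log n)$ worst-case time.
\end{theorem}

\begin{proof}
Construct $H$. For each site $t$, scan its neighbors in $H$, and among those
that are mutual with $t$, keep the six nearest (or all, if there are fewer).
For each kept site $s$ and each neighbor $u\ne s$ of $t$ in $H$, test
whether $s\to t\to u\to s$ is a triangle in $T(S)$. Return the shortest
triangle found. There are at most $6\sum_t\deg_H t=O(n)$ tests, so the
running time is dominated by Theorem~\ref{thm:wspd}.

Consider a shortest triangle, labeled as in Lemma~\ref{lem:twosides}. Both
$s$ and $u$ are neighbors of $t$ in $H$, and $s$ is mutual with $t$. Since
$st$ is a shortest side, $|st|\le W/3$. If $s$ were not kept, then $s$ and
the six kept sites would contradict Lemma~\ref{lem:six}. Hence the triangle
is tested.
\end{proof}

\section{Conclusion}

Given a well-separated pair decomposition of the sites, a shortest triangle
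in a disk graph or a transmission graph can be found in linear time by a few
scans of short lists. Both triangle algorithms carry over to balls in any
fixed dimension: Theorem~\ref{thm:wspd} holds there, areas become volumes in
Lemma~\ref{lem:packing}, and the number six in Lemma~\ref{lem:six} becomes
the kissing number. The girth algorithm depends on planarity and does not
extend in this way. We also leave open the question of Kaplan et
al.~\cite{KKMRSS19} about the girth of transmission graphs.

\end{document}
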